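\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Nc}{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}

\title{Universality for skew-symmetric matrices with nonnegative Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The real skew-symmetric matrices whose principal Pfaffians are all nonnegative form an affine chart of the nonnegative part of the spinor variety. They are stratified according to which Pfaffians vanish. For the Grassmannian, the analogous strata are the positroid cells. Boretsky, Calvo Cortes and El Maazouz left open the structure of the Pfaffian stratification. We prove that it obeys Mn\"ev's universality: every finite connected simplicial complex is homotopy equivalent to a connected component of a stratum. A nonempty stratum need not contain a rational point, and deciding nonemptiness is at least as hard as solving systems of real polynomial equations. The main tool is a deformation that replaces the exponentially many Pfaffian inequalities by quadratic ones, without changing the homotopy type.
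\end{abstract}

\maketitle

\section{Introduction}

Let $\SS_n$ be the space of real skew-symmetric $n\times n$ matrices. For $A=(a_{pq})\in\SS_n$ and a set $S\subseteq[n]$ of even size, let $\Pf_S(A)$ be the Pfaffian of the principal submatrix indexed by $S$, with $\Pf_\emptyset(A)=1$. These polynomials are the coordinates of the \emph{spinor variety} in the half-spin representation. They play the role in type D that Pl\"ucker coordinates play for the Grassmannian. We study the set where they are all nonnegative.

\begin{definition}\label{def:strata}
A matrix $A\in\SS_n$ is \emph{Pfaffian-nonnegative} if $\Pf_S(A)\ge0$ for all $S$ of even size. We write $\SS_n^{\Pf\ge0}$ for the set of such matrices. For a family $\Nc$ of subsets of even size, the corresponding \emph{stratum}, which may be empty, is
\[
\big\{A\in\SS_n^{\Pf\ge0} : \Pf_S(A)=0 \text{ if and only if } S\in\Nc\big\}.
\]
\end{definition}

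For the Grassmannian, imposing nonnegativity turns the matroid stratification into a very well-behaved object. Realization spaces of arbitrary oriented matroids can have any homotopy type, by Mn\"ev's universality theorem \cite{Mnev}. In contrast, Postnikov \cite{Postnikov} proved that the strata of the nonnegative Grassmannian are open cells, with subtraction-free rational parametrizations and simple combinatorial labels. Every positively oriented matroid is realizable \cite{ARW}, and the cells form a regular CW complex \cite{GKL}.

Lusztig \cite{Lusztig} defined a totally nonnegative part in every flag variety, and it always decomposes into cells \cite{Rietsch}. It need not be the set where the natural coordinates are nonnegative \cite{BBEG,BlochKarp}. Boretsky, Calvo Cortes and El Maazouz \cite{BCE} studied Lusztig's notion for skew-symmetric matrices. They showed that, up to a fixed change of signs, it defines a subset of $\SS_n^{\Pf\ge0}$, which is proper already for $n=4$. They left open the problem of understanding the boundary stratification of the larger set and finding a cell decomposition of it \cite[Section 6.3]{BCE}. Ding and Kim \cite[Proposition 5.6]{DingKim} have since described Pfaffian positivity through almost-principal minors. Williams and Yan \cite{WY} gave a cluster-theoretic account of the positivity test in \cite{BCE}, and asked how the two sets are related. Planar graphs supply many Pfaffian-nonnegative matrices \cite{Speyer}. We know of no earlier result on the topology of the strata for general $n$.

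\begin{example}[$n=4$]
The set $\SS_4^{\Pf\ge0}$ is defined by $a_{pq}\ge0$ for $p<q$ together with
\[
\Pf_{1234}=a_{12}a_{34}-a_{13}a_{24}+a_{14}a_{23}\ge0 .
\]
On the stratum where only $\Pf_{1234}$ vanishes, we have $a_{13}=(a_{12}a_{34}+a_{14}a_{23})/a_{24}$. This stratum is a cell $\RR_{>0}^5$, with a parametrization of the kind found by Postnikov.
\end{example}

Our main result is that this behavior fails completely for large $n$. We write $\Rc(M)$ for the realization space of an oriented matroid $M$; see Section \ref{sub:om}.

\begin{theorem}\label{thm:main}
Let $M$ be a simple oriented matroid of rank three with $N$ elements and $r$ lines, and let $n=2r(N+2)+N+r+3$. There is a stratum $\Sigma_M$ of $\SS_n^{\Pf\ge0}$ that is homotopy equivalent to the disjoint union of $2^{r+1}$ copies of $\Rc(M)$. Every matrix in $\Sigma_M$ has positive entries above the diagonal, and has a $3\times N$ submatrix that realizes a reorientation of $M$.
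\end{theorem}

The spinor variety, like the Grassmannian, is minuscule. Nevertheless, its nonnegative part is as complicated as an entire real Grassmannian, in the following senses.

\begin{theorem}\label{thm:consequences}
The strata of the sets $\SS_n^{\Pf\ge0}$, for $n\geq 1$, have the following properties.
\begin{enumerate}
\item For every finite connected simplicial complex, there is a nonempty stratum all of whose connected components are homotopy equivalent to it.
\item For every proper subfield $\Bbbk$ of the field of real algebraic numbers, there is a nonempty stratum that contains no matrix with entries in $\Bbbk$.
\item The following problem is hard for the existential theory of the reals. Given a list of $4$-subsets of $[n]$, decide whether some $A\in\SS_n^{\Pf\ge0}$, with positive entries above the diagonal, has exactly these $4\times4$ principal Pfaffians equal to zero.
\end{enumerate}
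\end{theorem}

This settles the problem from \cite{BCE} in the negative. By (1), the strata are not cells. By (2), they cannot even be subdivided into cells that are parametrized by rational functions over $\mathbb Q$.

The difficulty in proving Theorem \ref{thm:main} is that a stratum is defined by exponentially many conditions, of degrees up to $n/2$. They must all be controlled on the whole stratum, and not only near one well-chosen point. We do this with a general reduction theorem.

\begin{definition}\label{def:admissible}
Partition $[n]$ into four nonempty intervals $V_1<V_2<V_3<V_4$, called \emph{blocks}. A \emph{transversal} is an element of $V_1\times V_2\times V_3\times V_4$, also viewed as a $4$-subset of $[n]$. Let $Z$ be a set of transversals. A set $S\subseteq[n]$ is a \emph{box} of $Z$ if it meets every block in an odd number of elements, and every transversal contained in $S$ belongs to $Z$. We call $Z$ \emph{admissible} if the following hold.
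\begin{enumerate}
\item[(Z1)] If three coordinates are fixed, then the values of the remaining coordinate that give an element of $Z$ form an interval, possibly empty.
\item[(Z2)] Every box meets at least two of the blocks in a single element.
\end{enumerate}
\end{definition}

Let $\Sigma(Z)$ be the stratum on which the vanishing Pfaffians are exactly those indexed by boxes. The \emph{cross entries} of a matrix are the entries $a_{pq}$ with $p<q$ in different blocks. The Pfaffian of a transversal involves only cross entries. Let $\Tc(Z)$ be the space of arrays of positive cross entries for which the Pfaffian of a transversal is zero if it lies in $Z$, and positive otherwise.

\begin{theorem}\label{thm:reduction}
If $Z$ is admissible, then the map $\Sigma(Z)\to\Tc(Z)$ that forgets the four diagonal blocks is surjective and is a homotopy equivalence.
\end{theorem}

The proof adds entries of very different sizes to the diagonal blocks. This is in the spirit of the lexicographic liftings that Adiprasito and Padrol \cite{AP} use to prove universality for neighborly polytopes. We then build configurations of points and lines inside $\Tc(Z)$. Here, as in the proofs of Mn\"ev's theorem \cite{Mnev,RG,Shor}, auxiliary data are removed by maps with convex fibers.

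\subsection{Outline}
Section \ref{sec:prelim} recalls what we need about Pfaffians and oriented matroids. Theorem \ref{thm:reduction} is proved in Section \ref{sec:reduction}. In Section \ref{sec:encoding} we encode points and lines by an admissible set of transversals. Section \ref{sec:universality} contains the proofs of Theorems \ref{thm:main} and \ref{thm:consequences}, and Section \ref{sec:future} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pfaffians}
Let $U=\{u_1<\dots<u_{2k}\}$. We say that $U$ \emph{covers} an element $v\notin U$ if $u_{2t-1}<v<u_{2t}$ for some $t$. We also set
\[
e(U)=\sum_{t=1}^k\,(u_{2t}-u_{2t-1}).
\]
For $U\subseteq S$, let $\varepsilon(U,S)=(-1)^m$, where $m$ is the number of elements of $S\setminus U$ covered by $U$. This is the sign of the permutation of $S$ that lists $U$ first and $S\setminus U$ second. We use three standard identities; for the first, see \cite[Lemma 4.2]{Stembridge}. For $A,B\in\SS_n$,
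\begin{equation}\label{eq:sum}
\Pf_S(A+B)=\sum_{U\subseteq S,\ |U|\text{ even}}\varepsilon(U,S)\,\Pf_U(B)\,\Pf_{S\setminus U}(A).
\end{equation}
Next, suppose that $u,v\in S$ and $a_{uv}\ne0$. Taking a Schur complement gives a skew-symmetric matrix $A'$ indexed by $S\setminus\{u,v\}$ with
\begin{equation}\label{eq:pivot}
\Pf_S(A)=\pm a_{uv}\Pf(A'),\qquad a'_{pq}=\pm\Pf_{\{u,v,p,q\}}(A)/a_{uv}.
\end{equation}
Finally, if $b_{pq}=\delta^{\,q-p}$ for all $p<q$ in $U$, then
\begin{equation}\label{eq:geometric}
\Pf_U(B)=\delta^{\,e(U)}.
\end{equation}
To see this, subtract $\delta^{u_2-u_1}$ times row and column $u_2$ from row and column $u_1$. Only the entry $\delta^{u_2-u_1}$ in position $(u_1,u_2)$ survives in row $u_1$, and we may use induction.

In \cite{BCE}, Pfaffian positivity is defined with an alternating sign pattern. The involution $A\mapsto-gAg$, where $g=\mathrm{diag}(1,-1,1,\dots)$, turns that pattern into ours. The nonnegative set is defined there as a closure, and the next lemma shows that the two definitions agree.

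\begin{lemma}
The set $\SS_n^{\Pf\ge0}$ is the closure of the set where all Pfaffians are positive.
\end{lemma}

\begin{proof}
Let $A\in\SS_n^{\Pf\ge0}$, and obtain $A'$ by adding $t>0$ to the entries $a_{12},a_{34},\dots$. By \eqref{eq:sum}, the matrix $A'$ is Pfaffian-nonnegative, and $\Pf_{[2k]}(A')\ge t^k$. The matrix $X=(t^{(p-q)^2})$ has positive minors for $0<t<1$. Hence
\[
\Pf_S(XA'X^T)=\sum_{|U|=|S|}\det(X_{S,U})\Pf_U(A')>0 .
\]
As $t\to0$, the matrix $XA'X^T$ tends to $A$. The reverse inclusion is clear.
\end{proof}

\subsection{Convex fibrations}
All our spaces are semialgebraic. In particular, they are paracompact and have the homotopy type of CW complexes. We call a map $O\to X$ a \emph{convex fibration} if $O$ is an open subset of an affine bundle of finite rank over $X$, and every fiber of $O\to X$ is nonempty and convex.

\begin{lemma}\label{lem:convex}
A convex fibration is a homotopy equivalence.
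\end{lemma}

\begin{proof}
Since $O$ is open and the fibers are nonempty, there are local sections. By convexity, a partition of unity glues them to a global section. Straight lines in the fibers then give a deformation retraction of $O$ onto this section.
\end{proof}

\subsection{Oriented matroids}\label{sub:om}
We refer to \cite{BLSWZ} for background. Let $M$ be a simple oriented matroid of rank three on $[N]$. Its \emph{lines} are its flats of rank two. Each line is the zero set of exactly two cocircuits $\pm D\in\{+,-,0\}^N$, and the cocircuits determine $M$. Vectors $z_1,\dots,z_N$ spanning $\RR^3$ \emph{realize} $M$ if the cocircuits are exactly the sign vectors $(\sgn\lambda(z_p))_{p}$, where $\lambda$ runs over the linear equations of the planes spanned by two of the vectors. The space $\Rc(M)$ is the set of realizations modulo $\mathrm{GL}_3(\RR)$. Equivalently, it is the set of realizations in which a chosen basis of $M$ is the standard basis.

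Reorienting elements does not change $\Rc(M)$. After a reorientation, which can be found in polynomial time, $M$ is \emph{acyclic}. This means that every element lies in the support of a nonnegative cocircuit. We use Mn\"ev's theorem in the following form.

\begin{theorem}[{\cite{Mnev}; see also \cite[Sections 8.6 and 8.7]{BLSWZ} and \cite{RG,Shor}}]\label{thm:mnev}
The following hold for simple oriented matroids of rank three.
\begin{enumerate}
\item Every finite simplicial complex is homotopy equivalent to some $\Rc(M)$.
\item For every proper subfield $\Bbbk$ of the real algebraic numbers, some $M$ is realizable over $\RR$ but not over $\Bbbk$.
\item Deciding whether $M$ is realizable is complete for the existential theory of the reals.
\end{enumerate}
\end{theorem}

\section{Reduction to transversals}\label{sec:reduction}

Fix four blocks and an admissible set $Z$. Let $E\subset\SS_n$ be the set of matrices whose cross entries form a point of $\Tc(Z)$. The diagonal blocks are unconstrained, so $E$ is the product of $\Tc(Z)$ and a vector space. We have $\Sigma(Z)\subseteq E$, because no $2$-subset is a box and the boxes of size four are the elements of $Z$. Our aim is to show that this inclusion is a homotopy equivalence.

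\begin{lemma}\label{lem:boxes}
If $A\in E$ and $S$ is a box, then $\Pf_S(A)=0$.
\end{lemma}

\begin{proof}
By (Z2), the set $S$ meets two of the blocks in singletons $\{u\}$ and $\{v\}$. Let $S'$ and $S''$ be its intersections with the other two blocks. We have $a_{uv}\ne0$, so \eqref{eq:pivot} applies. For $p\in S'$ and $q\in S''$, the transversal $\{u,v,p,q\}$ lies in $Z$, so $a'_{pq}=0$. Thus $A'$ is a direct sum of two skew-symmetric matrices of odd size, and its Pfaffian vanishes.
\end{proof}

\subsection{The deformation}
For $0<\delta<1$, let $\Omega_\delta\in\SS_n$ have entry $\delta^{\,q-p}$ in position $(p,q)$ if $p<q$ lie in the same block, and let its cross entries be zero. The set $E$ is stable under $A\mapsto A+s\Omega_\delta$.

For a set $S$ of even size, let $\Uc_k(S)$ be the family of subsets $U\subseteq S$ of size $2k$ such that $U$ meets every block in an even number of elements and $S\setminus U$ is not a box. By \eqref{eq:sum}, \eqref{eq:geometric} and Lemma \ref{lem:boxes}, for $A\in E$ we have
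\begin{equation}\label{eq:expansion}
\Pf_S(A+s\Omega_\delta)=\sum_{k\ge0}s^k\,F_{S,k}(A,\delta),\qquad
F_{S,k}(A,\delta)=\sum_{U\in\Uc_k(S)}\varepsilon(U,S)\,\delta^{\,e(U)}\,\Pf_{S\setminus U}(A).
\end{equation}
The terms of $F_{S,k}$ have both signs. The key point is that those of lowest order in $\delta$ have positive sign.

\begin{lemma}\label{lem:domination}
Suppose that $\Uc_k(S)$ is nonempty. Let $Q\subseteq E$ be a compact set on which $\Pf_{S\setminus U}$ is positive for every $U\in\Uc_k(S)$. Then for all sufficiently small $\delta$, we have $F_{S,k}(A,\delta)>0$ for every $A\in Q$.
\end{lemma}

\begin{proof}
Let $U\in\Uc_k(S)$ minimize $e(U)$, and put $R=S\setminus U$. We claim that $U$ covers no element of $R$.

Suppose instead that $p<v<q$, where $v\in R$ and $(p,q)=(u_{2t-1},u_{2t})$. The blocks are intervals and $U$ meets each of them evenly, so $p$, $v$ and $q$ lie in one block. Replacing either $p$ or $q$ by $v$ in $U$ strictly decreases $e(U)$, and preserves the size of the intersection with each block. By minimality, the complements of the two new sets,
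\[
R'=(R\setminus\{v\})\cup\{p\}\quad\text{and}\quad R''=(R\setminus\{v\})\cup\{q\},
\]
are both boxes. In particular, $R$ meets every block in an odd number of elements. A transversal in $R$ that avoids $v$ is contained in $R'$, so it lies in $Z$. A transversal in $R$ that contains $v$ becomes an element of $Z$ when $v$ is replaced by $p$, and also when $v$ is replaced by $q$. It therefore lies in $Z$ by (Z1). So $R$ is a box, which contradicts $U\in\Uc_k(S)$.

This proves the claim, and hence $\varepsilon(U,S)=+1$ for every minimizer $U$. Let $e_0$ be the minimum of $e$. Choose constants $0<\mu\le\nu$ that bound all the Pfaffians $\Pf_{S\setminus U}$, for $U\in\Uc_k(S)$, from below and above on $Q$. Then $F_{S,k}(A,\delta)\ge\delta^{e_0}(\mu-2^n\nu\delta)$ on $Q$.
\end{proof}

\begin{proposition}\label{prop:push}
Let $Q_0\subseteq\Sigma(Z)$ and $Q\subseteq E$ be compact. There are $\delta>0$ and $s_0>0$ such that
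\begin{enumerate}
\item $A+s\Omega_\delta\in\Sigma(Z)$ for all $A\in Q_0$ and all $s\ge0$;
\item $A+s_0\Omega_\delta\in\Sigma(Z)$ for all $A\in Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Pfaffians of boxes vanish on all of $E$. So we must show that $\Pf_S$ is positive for each of the finitely many even sets $S$ that are not boxes. Fix such an $S$.

On $Q_0$, the Pfaffian of every set that is not a box is positive. Hence Lemma \ref{lem:domination} applies to every $k$ for which $\Uc_k(S)$ is nonempty, and $F_{S,k}=0$ for all other $k$. For small $\delta$, all coefficients of the polynomial \eqref{eq:expansion} are therefore nonnegative on $Q_0$. Its constant term is $\Pf_S(A)>0$. This gives (1).

For (2), suppose that $S$ meets exactly $m$ blocks in an odd number of elements, so that $m\in\{0,2,4\}$. The polynomial \eqref{eq:expansion} has degree at most $k=(|S|-m)/2$. For $U\in\Uc_k(S)$, the set $S\setminus U$ consists of one element from each of those $m$ blocks. Its Pfaffian is $1$, or a cross entry, or the Pfaffian of a transversal outside $Z$. In each case it is positive on $E$. Moreover, $\Uc_k(S)$ is nonempty. This is clear if $m<4$, and if $m=4$ it holds because $S$ is not a box. By Lemma \ref{lem:domination}, the coefficient $F_{S,k}$ is positive on $Q$ for small $\delta$.

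Now fix one $\delta$ that is small enough for all $S$ in both arguments. Since $Q$ is compact, the leading terms dominate on $Q$ once $s_0$ is large.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:reduction}]
Applying Proposition \ref{prop:push}(2) to a single point shows that $\Sigma(Z)\to\Tc(Z)$ is surjective. Next, let $\varphi$ be a continuous map from a closed ball to $E$ that sends the boundary sphere into $\Sigma(Z)$. Apply the proposition to the images of the sphere and of the ball. The homotopy $\varphi+s\Omega_\delta$, for $0\le s\le s_0$, stays in $E$, keeps the sphere in $\Sigma(Z)$, and ends in $\Sigma(Z)$. Hence the inclusion $\Sigma(Z)\subseteq E$ is a weak homotopy equivalence. By Whitehead's theorem, it is a homotopy equivalence. So is the projection $E\to\Tc(Z)$.
\end{proof}

\begin{remark}
The same proof, with a single block, no boxes and $E=\SS_n$, shows that the stratum where all Pfaffians are positive is contractible. The complexity in Theorem \ref{thm:main} occurs entirely in the boundary.
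\end{remark}

\subsection{An example}
Transversals already exhibit an obstruction that has no counterpart in the nonnegative Grassmannian.

\begin{example}[$n=7$]
Take the blocks $\{1,2\},\{3,4\},\{5\},\{6,7\}$ and the admissible set
\[
Z=\{1356,\ 1457,\ 2357,\ 2456\}.
\]
For $v\in\{3,4,6,7\}$, put $y_v=(a_{1v}/a_{15}-a_{2v}/a_{25})/|a_{v5}|$. For $i\in\{3,4\}$ and $k\in\{6,7\}$,
\[
\frac{\Pf_{1i5k}}{a_{15}}-\frac{\Pf_{2i5k}}{a_{25}}=a_{i5}\,a_{5k}\,(y_i+y_k).
\]
On $\Tc(Z)$, the sums $y_3+y_6$ and $y_4+y_7$ would be negative, while $y_3+y_7$ and $y_4+y_6$ would be positive. So $\Sigma(Z)$ is empty.

Yet this sign pattern is compatible with all the Wick relations \cite{DW}
\[
\sum_{t=1}^{2m}(-1)^t\,\Pf_{S\triangle\{d_t\}}\Pf_{T\triangle\{d_t\}}=0,\qquad S\triangle T=\{d_1<\dots<d_{2m}\},
\]
where $S$ and $T$ have odd size. For $m=1$ the relation is trivial. Any two members of $Z$ have symmetric difference of size four. It follows that at most one term vanishes if $m=2$, and at most two vanish if $m\ge3$. Terms of both signs always remain. Thus the Pfaffian analogue of the realizability theorem of \cite{ARW} is false.
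\end{example}

\section{Encoding points and lines}\label{sec:encoding}

Let $\sigma=(\sigma_{\ell p})$ be an $r\times N$ matrix with entries in $\{+,-,0\}$ that has a zero in every row. For each row $\ell$, fix a column $p(\ell)$ with $\sigma_{\ell,p(\ell)}=0$. We write $e_1,e_2,e_3$ for the standard basis of $\RR^3$.

\begin{definition}
Let $\Yc(\sigma)$ be the space of all tuples of vectors $z_1,\dots,z_N\in\RR^3_{>0}$ and linear forms $\lambda_1,\dots,\lambda_r$ on $\RR^3$ such that
\[
\lambda_\ell(e_1)<0,\qquad\lambda_\ell(e_3)=1,\qquad\sgn\lambda_\ell(z_p)=\sigma_{\ell p}\qquad\text{for all }\ell\text{ and }p.
\]
\end{definition}

Projectively, these are $N$ points inside a triangle and $r$ lines that cross a fixed side of it, with the position of every point relative to every line prescribed. This section proves the following.

\begin{proposition}\label{prop:encoding}
For $n=2r(N+2)+N+r+3$, there is an admissible set $Z_\sigma$ of transversals in $[n]$ such that $\Tc(Z_\sigma)$ is homotopy equivalent to the disjoint union of $2^r$ copies of $\Yc(\sigma)$. The equivalence reads off $z_1,\dots,z_N$ as the columns of a $3\times N$ submatrix.
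\end{proposition}

\subsection{The zero pattern}
The four blocks are
\[
V_1=\{1,2,3\},\qquad V_2=\bigsqcup_{\ell=1}^rI_\ell,\qquad V_3=\{q_1,\dots,q_N,j_1,\dots,j_r\},\qquad V_4=\bigsqcup_{\ell=1}^rK_\ell,
\]
where each $I_\ell$ and each $K_\ell$ is an interval with $N+2$ elements. When $\ell$ is understood, we write $I_\ell=\{i_0,\dots,i_{N+1}\}$ and $K_\ell=\{k_0,\dots,k_{N+1}\}$.

For $v\notin V_1$, let $c(v)=(a_{1v},a_{2v},a_{3v})\in\RR^3$. For a \emph{triple} $(i,j,k)\in V_2\times V_3\times V_4$, set
\begin{equation}\label{eq:w}
w(i,j,k)=a_{jk}\,c(i)-a_{ik}\,c(j)+a_{ij}\,c(k).
\end{equation}
The $h$-th coordinate of this vector is the Pfaffian of the transversal $(h,i,j,k)$. So a set of transversals is the same as a choice, for each triple, of the coordinates of $w$ that vanish. For each $\ell$, we \emph{mark} the following triples and prescribe the signs of $w$ on them.
\[
\begin{array}{c|l|l}
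\text{type}&\text{marked triples}&\text{signs of }w\\ \hline
\text{(L)}&(i_0,j_\ell,k_t)\text{ and }(i_t,j_\ell,k_0),\quad 0\le t\le N+1&(0,0,0)\\ \hline
&&(0,0,0)\ \text{ if }\sigma_{\ell p}=0\\
\text{(P)}&(i_p,q_p,k_p),\quad 1\le p\le N&(0,0,+)\ \text{ if }\sigma_{\ell p}=-\\
&&(+,0,0)\ \text{ if }\sigma_{\ell p}=+\\ \hline
\text{(C)}&(i_{N+1},q_{p(\ell)},k_{N+1})&(+,0,+)
\end{array}
\]
Every unmarked triple receives the signs $(+,+,+)$. Let $Z_\sigma$ be the set of transversals whose prescribed sign is zero. The triples (L) will create a line, the triples (P) will compare it with the points, and the triple (C) will certify that it is nondegenerate.

\begin{lemma}
The set $Z_\sigma$ is admissible.
\end{lemma}

\begin{proof}
In each prescribed sign vector, the zeros occupy an interval of $\{1,2,3\}$. This gives (Z1) in the direction of $V_1$. A pair in $V_2\times V_4$ lies in at most one marked triple. A pair in $V_3\times V_4$ lies in at most one marked triple, unless it is $(j_\ell,k_0)$. In that case it is completed by exactly the elements of the interval $I_\ell$, and all three coordinates of $w$ vanish each time. The same holds in $V_2\times V_3$, with the exceptional pair $(i_0,j_\ell)$ and the interval $K_\ell$. This proves (Z1).

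It also follows that a box meets $V_3$ in a single element. If it meets $V_2$ in more than one element, then it meets $V_4$ in a singleton $\{k_0\}$. This proves (Z2).
\end{proof}

\subsection{Reading off the configuration}
We first name the data carried by the vectors $c(v)$. Fix a point of $\Yc(\sigma)$ and a row $\ell$, and let $\Lambda_\ell=\ker\lambda_\ell$. Since $\lambda_\ell(e_3)=1$, the first two coordinates $y_1,y_2$ are linear coordinates on this plane. For $y\in\Lambda_\ell$ with $y_1>0$, let $x(y)=y_2/y_1$. If $x(y)\neq x(y')$, then the positive combinations of $y$ and $y'$ are the vectors of $\Lambda_\ell$ with positive first coordinate whose $x$-value lies strictly between $x(y)$ and $x(y')$.

The vector $\pi_\ell=(1,0,-\lambda_\ell(e_1))\in\Lambda_\ell$ has signs $(+,0,+)$. The values of $x$ on $\Lambda_\ell\cap\RR^3_{>0}$ form an open interval $X_\ell$ with left endpoint $x(\pi_\ell)=0$.

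We project each point $z_p$ to $\Lambda_\ell$ by setting
\begin{equation}\label{eq:hat}
\hat z_p=\begin{cases}z_p&\text{if }\sigma_{\ell p}=0,\\ z_p+\gamma e_3&\text{if }\sigma_{\ell p}=-,\\ z_p+\gamma e_1&\text{if }\sigma_{\ell p}=+,\end{cases}
\end{equation}
where $\gamma$ is determined by $\lambda_\ell(\hat z_p)=0$. In both cases $\gamma>0$, so $x(\hat z_p)\in X_\ell$.

\begin{definition}
For $o\in\{+,-\}^r$, a point of $\Cc^o$ consists of a point of $\Yc(\sigma)$ and, for each $\ell$, vectors $c(v)\in\Lambda_\ell\cap\RR^3_{>0}$ indexed by $v\in I_\ell\cup\{j_\ell\}\cup K_\ell$. Abbreviate $x(v)=x(c(v))$. If $o_\ell=+$, we require
\begin{equation}\label{eq:order}
x(i_t)<x(j_\ell)<x(k_t),\qquad x(i_p)<x(\hat z_p)<x(k_p),\qquad x(i_{N+1})<x(z_{p(\ell)})
\end{equation}
for $0\le t\le N+1$ and $1\le p\le N$. If $o_\ell=-$, we require the same with the letters $i$ and $k$ interchanged.
\end{definition}

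\begin{lemma}\label{lem:read}
Every point of $\Tc(Z_\sigma)$ determines a point of exactly one $\Cc^o$, with the same vectors $c(v)$ and with $z_p=c(q_p)$. The sign vector $o$ is locally constant.
\end{lemma}

\begin{proof}
Fix $\ell$, and let $\Lambda$ be the span of $c(i_0)$ and $c(j_\ell)$. All coefficients in \eqref{eq:w} are nonzero. So the triples $(i_0,j_\ell,k_t)$ show that every $c(k_t)$ lies in $\Lambda$, and then the triples $(i_t,j_\ell,k_0)$ show that every $c(i_t)$ does. The triple (P) for $p(\ell)$ puts $z_{p(\ell)}$ in $\Lambda$. Hence the vector $w$ of the triple (C), which has signs $(+,0,+)$, lies in $\Lambda$ too. As $\Lambda$ also contains a positive vector, it is a plane.

Let $\lambda$ be an equation of $\Lambda$. We have $w_1\lambda(e_1)+w_3\lambda(e_3)=0$. The numbers $\lambda(e_1)$ and $\lambda(e_3)$ cannot both vanish, because $\Lambda$ contains a positive vector. So they have opposite signs, and there is a unique multiple $\lambda_\ell$ of $\lambda$ with $\lambda_\ell(e_1)<0$ and $\lambda_\ell(e_3)=1$. Applying $\lambda_\ell$ to \eqref{eq:w} for a triple (P) gives $\lambda_\ell(w)=-a_{i_pk_p}\lambda_\ell(z_p)$. Therefore $\sgn\lambda_\ell(z_p)=\sigma_{\ell p}$, and we have a point of $\Yc(\sigma)$.

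The vectors $c(i_0)$ and $c(j_\ell)$ are independent, so $o_\ell=\sgn(x(j_\ell)-x(i_0))$ is nonzero and locally constant. By (L), every $x(k_t)$ lies strictly on the opposite side of $x(j_\ell)$ from $x(i_0)$, and every $x(i_t)$ lies strictly on the same side as $x(i_0)$. This is the first condition in \eqref{eq:order}.

For a triple $(i,j,k)$ of type (P), the vector $w$ is zero or a multiple of the basis vector used in \eqref{eq:hat}. Projecting \eqref{eq:w} to $\Lambda$ along this basis vector gives
\begin{equation}\label{eq:P}
a_{jk}\,c(i)+a_{ij}\,c(k)=a_{ik}\,\hat z_p .
\end{equation}
This yields the second condition. For the triple (C), we have $a_{jk}c(i)+a_{ij}c(k)=a_{ik}z_{p(\ell)}+w$, where $w$ is a positive multiple of $\pi_\ell$. The right side has $x$-value less than $x(z_{p(\ell)})$. Hence so does one of $c(i)$ and $c(k)$, which is the third condition.
\end{proof}

We thus obtain a partition of $\Tc(Z_\sigma)$ into $2^r$ open subsets $\Tc^o$, and continuous maps
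\[
\Tc^o\longrightarrow\Cc^o\longrightarrow\Yc(\sigma).
\]

\subsection{The fibers}
We show that both maps are convex fibrations.

\begin{lemma}\label{lem:fib1}
The map $\Cc^o\to\Yc(\sigma)$ is a convex fibration.
\end{lemma}

\begin{proof}
Describe each auxiliary vector $c(v)$ by its first coordinate and by $x(v)$. The first coordinate is any positive number. The conditions on the numbers $x(v)$ are \eqref{eq:order} and $x(v)\in X_\ell$. These are strict linear inequalities whose coefficients are continuous on $\Yc(\sigma)$. To satisfy them when $o_\ell=+$, choose any $x(j_\ell)\in X_\ell$. Then take all $x(i_t)$ close to the left end of $X_\ell$, and all $x(k_t)$ close to its right end, which may be $+\infty$. The case $o_\ell=-$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:fib2}
The map $\Tc^o\to\Cc^o$ is a convex fibration.
\end{lemma}

\begin{proof}
Fix a point of $\Cc^o$, and put $c(q_p)=z_p$. The remaining unknowns are the cross entries between $V_2$, $V_3$ and $V_4$. The vectors \eqref{eq:w} are linear in them. So the fiber is defined by linear equations and strict linear inequalities, with coefficients that are continuous on $\Cc^o$. It suffices to show that the solution space of the equations has constant dimension, and that the fiber is nonempty.

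Call a pair \emph{marked} if it lies in a marked triple. The three pairs of a triple of type (P) or (C) lie in no other marked triple. Triples of type (L) with different $\ell$ share no pair. So the equations split into independent groups, which we solve in turn.

\smallskip
\emph{Type} (L). For $u,v\in I_\ell\cup\{j_\ell\}\cup K_\ell$, let $[uv]$ be the absolute value of the determinant of $c(u)$ and $c(v)$ in the coordinates $y_1,y_2$. By the first condition in \eqref{eq:order}, the equation $w=0$ for one triple has a one-dimensional solution space, spanned by the positive solution $a_{uv}=[uv]$. The triples (L) for a given $\ell$ are linked through the pairs $(i_0,j_\ell)$ and $(j_\ell,k_0)$, which both lie in the triple $(i_0,j_\ell,k_0)$. So their common solution space is one-dimensional, and is spanned by $a_{uv}=[uv]$.

\smallskip
\emph{Type} (P). The equations are equivalent to \eqref{eq:P}. By the second condition in \eqref{eq:order}, the solution space is one-dimensional and is spanned by a positive solution. For a positive solution, $w=a_{ik}(\hat z_p-z_p)$ has the prescribed signs.

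\smallskip
\emph{Type} (C). There is one nontrivial equation in three unknowns. By the third condition in \eqref{eq:order}, we can choose $y\in\Lambda_\ell\cap\RR^3_{>0}$ such that $x(y)$ lies strictly between $x(i_{N+1})$ and $x(k_{N+1})$, and $x(y)<x(z_{p(\ell)})$. Then $y$ is a positive combination of $c(i_{N+1})$ and $c(k_{N+1})$, and also a positive combination of $z_{p(\ell)}$ and $\pi_\ell$. Equating the two gives a positive solution for which $w$ is a positive multiple of $\pi_\ell$.

\smallskip
The entries on unmarked pairs occur in no equation, so the dimension is constant. It remains to satisfy the inequalities for the unmarked triples. Let $\eta>0$ be small. On the pairs of type (L), take $a_{uv}=[uv]$. On each triple of type (P) or (C), take $\eta$ times a fixed solution as above. Set $a_{ik}=\eta^2$ on the unmarked pairs in $V_2\times V_4$, and give all other unmarked pairs the value $\eta^{-1}$.

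Let $(i,j,k)$ be an unmarked triple. If the pair $(i,j)$ or $(j,k)$ is unmarked, then \eqref{eq:w} has a positive term of order $\eta^{-1}$, while its negative term is bounded. If $(i,k)$ is unmarked, then the negative term has order $\eta^2$, while the positive terms have order at least $\eta$.

Finally, suppose that all three pairs are marked. Then $i\in I_\ell$ and $k\in K_\ell$ for one $\ell$. The only element of $V_3$ that forms a marked pair with $i_0$ or with $k_0$ is $j_\ell$, and the resulting triples are marked. Hence $(i,k)=(i_t,k_t)$ for some $t\ge1$. Only two elements of $V_3$ form a marked pair with $i_t$, and one of them completes $(i_t,k_t)$ to a marked triple. So $j$ is the other one, namely $j_\ell$. In this case the negative term has order $\eta$, and the positive terms do not depend on $\eta$.

In every case $w(i,j,k)\in\RR^3_{>0}$ for small $\eta$. So the fiber is nonempty.
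\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:encoding}]
By Lemmas \ref{lem:convex}, \ref{lem:fib1} and \ref{lem:fib2}, each of the $2^r$ open subsets $\Tc^o$ is homotopy equivalent to $\Yc(\sigma)$. The vectors $z_p$ are the columns of the submatrix with rows $1,2,3$ and columns $q_1,\dots,q_N$.
\end{proof}

\section{Universality}\label{sec:universality}

\subsection{From oriented matroids to sign matrices}
Let $M$ be a simple acyclic oriented matroid of rank three on $[N]$ with $r$ lines. Choose a nonnegative cocircuit $D_0$, and label the elements so that $D_0(1)=D_0(2)=0$ and $D_0(3)=+$. Then $\{1,2,3\}$ is a basis, and we normalize the points of $\Rc(M)$ with respect to it. From each pair of opposite cocircuits, select the cocircuit $D$ for which the first nonzero entry of
\[
\big(D(1),\ D(2),\ -D(3)\big)
\]
is positive. Let $\sigma_M$ be the $r\times N$ matrix whose rows are the selected cocircuits. Every row has a zero.

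Given a realization $z=(z_p)$ of $M$, each selected cocircuit $D$ is the sign vector of a linear form $\lambda_D$, which is unique up to a positive scalar. Consider the cones
\[
C(z)=\{y\in\RR^3:\lambda_D(y)>0\text{ for all selected }D\},\qquad P(z)=\sum_{p}\RR_{\ge0}\,z_p .
\]

\begin{lemma}\label{lem:cone}
The open convex cone $C(z)$ is nonempty, and is disjoint from $P(z)$ and $-P(z)$.
\end{lemma}

\begin{proof}
It contains $z_1+\epsilon z_2-\epsilon^2z_3$ for small $\epsilon>0$. The cocircuit $-D_0$ is selected, and its form is nonpositive on $P(z)$. Since $M$ is acyclic, there is a nonnegative cocircuit $D_1$ with $D_1(1)=+$. It is selected, and its form is nonpositive on $-P(z)$.
\end{proof}

\begin{proposition}\label{prop:frames}
The vectors $z_p$ in any point of $\Yc(\sigma_M)$ realize $M$. The space $\Yc(\sigma_M)$ is homotopy equivalent to the disjoint union of two copies of $\Rc(M)$.
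\end{proposition}

\begin{proof}
Consider a point of $\Yc(\sigma_M)$. For $p\ne p'$, some cocircuit vanishes at $p$ but not at $p'$. As $z_p\neq0$, the vectors $z_p$ and $z_{p'}$ are independent. Hence the form attached to the line through $p$ and $p'$ is an equation of their span. This form is nonzero on some other vector, so the vectors span $\RR^3$. Their cocircuits are therefore exactly those of $M$, and they determine the normalized forms. Thus $\Yc(\sigma_M)$ is the space of realizations $z$ of $M$ with all $z_p\in\RR_{>0}^3$ and with $e_3,-e_1\in C(z)$.

Apply the linear map that normalizes the realization. This identifies $\Yc(\sigma_M)$ with the space of pairs formed by a point $z\in\Rc(M)$ and a basis $(b_1,b_2,b_3)$ of $\RR^3$, such that $b_3,-b_1\in C(z)$ and every $z_p$ has positive coordinates in this basis. Let $f$ be the second form of the dual basis. Starting from $z$, we choose $b_3$, $f$, $b_1$ and $b_2$, in this order.
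\begin{enumerate}
\item The vector $b_3$ lies in the nonempty open convex set $C(z)$.
\item The form $f$ satisfies $f(b_3)=0$ and $f(z_p)>0$ for all $p$. These forms are an open convex subset of a plane. Since $M$ is acyclic, no nontrivial nonnegative combination of the $z_p$ is zero. By Lemma \ref{lem:cone}, no such combination lies on the line $\RR b_3$. Gordan's theorem, applied in $\RR^3/\RR b_3$, shows that $f$ exists.
\item The vector $b_1$ lies in $(-C(z))\cap\ker f$ and is independent of $b_3$. This intersection is an open convex cone in a plane, and it contains $-b_3$. Removing the line $\RR b_3$ leaves two nonempty open convex sets. They are distinguished by the sign of $\det(b_1,b_3,z_1)$.
\item The vector $b_2$ lies in the affine plane $f=1$, so $b_2=z_1/f(z_1)-\alpha b_1-\beta b_3$. The coordinates of $z_p$ are then $\xi_p+\alpha f(z_p)$, $f(z_p)$ and $\zeta_p+\beta f(z_p)$, where $\xi_p$ and $\zeta_p$ do not depend on $\alpha$ or $\beta$. They are all positive exactly when $\alpha$ and $\beta$ exceed certain bounds.
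\end{enumerate}
Once the sign in step (3) is fixed, each step is a convex fibration over the preceding ones. The result follows from Lemma \ref{lem:convex}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Reorient $M$ so that it is acyclic, and set $\Sigma_M=\Sigma(Z_{\sigma_M})$. Theorem \ref{thm:reduction} and Propositions \ref{prop:encoding} and \ref{prop:frames} give homotopy equivalences
\[
\Sigma_M\ \simeq\ \Tc(Z_{\sigma_M})\ \simeq\ \bigsqcup_{2^r}\Yc(\sigma_M)\ \simeq\ \bigsqcup_{2^{r+1}}\Rc(M).
\]
In particular, $\Sigma_M$ is nonempty exactly when $M$ is realizable. No $2$-subset is a box, so the entries above the diagonal are positive on $\Sigma_M$. By Lemma \ref{lem:read} and Proposition \ref{prop:frames}, the submatrix with rows $1,2,3$ and columns $q_1,\dots,q_N$ realizes the reoriented matroid.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:consequences}]
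Part (1) follows from Theorems \ref{thm:main} and \ref{thm:mnev}(1). For part (2), take $M$ as in Theorem \ref{thm:mnev}(2). Then $\Sigma_M$ is nonempty, and a point of it with entries in $\Bbbk$ would give a realization of $M$ over $\Bbbk$.

For part (3), note that the list $Z=Z_{\sigma_M}$ can be computed from $M$ in polynomial time. If $M$ is realizable, then any matrix in $\Sigma_M$ has the required properties, since the boxes of size four are the elements of $Z$. Conversely, the cross entries of any matrix with the required properties form a point of $\Tc(Z)$, and so $M$ is realizable. We conclude by Theorem \ref{thm:mnev}(3).
\end{proof}

\section{Future directions}\label{sec:future}

\subsection{Sharper forms}
Theorem \ref{thm:main} produces several copies of $\Rc(M)$. The copies record a direction on each line and the orientation of the ambient triangle. We have not shown that these choices can be removed, so that a stratum has exactly the homotopy type of a given complex. It would also be interesting to find the smallest $n$ for which some nonempty stratum is not a cell, and to know whether universality persists for matrices of bounded rank.

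\subsection{Orthogonal positroids}
Our results concern the stratification by Pfaffians. Lusztig's nonnegative part keeps its decomposition into Richardson cells. However, some non-principal minors change sign on it, so the stratification by the orthogonal positroids of \cite[Section 6.2]{BCE} is finer than the one by Richardson cells. We do not know whether that finer stratification is also universal.

\subsection{Planar graphs}
Planar graphs with positive edge weights give a subset of $\SS_n^{\Pf\ge0}$ \cite{Speyer}. This is the non-bipartite counterpart of Postnikov's construction. Since every weighted graph can be given rational weights with the same vanishing Pfaffians, Theorem \ref{thm:consequences}(2) shows that some nonempty strata contain no such point. One may ask which strata do, and whether they meet this subset in cells.

\end{document}
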